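\documentclass[12pt,fleqn]{article}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A short proof of the flow spectrum theorem for cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
{\small
Schubert and Steffen proved that the flow spectrum and the integer flow spectrum of a connected cubic graph
$G \not= K_2^3$ with a 1-factor both contain 3 and 4, and they deduced a characterization of the cubic graphs
with a 1-factor. We give a short proof which uses no result on flows, factors or edge-colorings.
The all-negative signature has flow number 3, and changing its flow on four half-edges
gives a signature with flow number 4.

The argument extends to higher degrees. If a connected $(2t+1)$-regular graph has a 1-factor and more than
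two vertices, then its flow spectrum contains $2+\frac{1}{t}$ and $2+\frac{2}{2t-1}$, the two smallest possible values.
}
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. Two parallel edges form a circuit of length 2.
We write $E(v)$ for the set of edges at a vertex $v$, and $K_2^3$ for the cubic graph on two vertices.
Factors are identified with their edge sets. If $M$ is a 1-factor, then $m_v$ denotes the edge of $M$ at $v$.

A {\em signed graph} $(G,\sigma)$ is a graph $G$ with a {\em signature} $\sigma : E(G) \rightarrow \{\pm 1\}$, which
makes each edge {\em positive} or {\em negative}. A {\em half-edge} is a pair $(v,e)$ with $e \in E(v)$.
For a real number $r \geq 2$, a {\em nowhere-zero $r$-flow} on $(G,\sigma)$ is a real function $f$ on the half-edges such that
\begin{itemize}
\item[(F1)] $\sum_{e \in E(v)} f(v,e) = 0$ for every vertex $v$,
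\item[(F2)] $1 \leq |f(u,e)| = |f(v,e)| \leq r-1$ for every edge $e=uv$, and
\item[(F3)] an edge $e=uv$ is negative if and only if $f(u,e) = f(v,e)$.
\end{itemize}
This is the usual notion \cite{Bouchet,RZ} in compact form: the sign of $f(v,e)$ is the direction of the half-edge,
and the common absolute value in (F2) is the flow value, or {\em weight}, of $e$.
Every function with (F1) and (F2) is a nowhere-zero $r$-flow for precisely one signature, the one defined by (F3).
So we may choose the flow first and read off the signature afterwards.

The {\em circular flow number} $F_c((G,\sigma))$ is the infimum of the numbers $r$ for which a nowhere-zero $r$-flow exists.
The {\em integer flow number} $F((G,\sigma))$ is the least integer $r$ for which an integer-valued one exists.
Thus $F_c((G,\sigma)) \leq F((G,\sigma))$. The finite values which these two numbers take, as $\sigma$ runs through all signatures of $G$,
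form the {\em flow spectrum} ${\cal S}(G)$ and the {\em integer flow spectrum} $\overline{{\cal S}}(G)$, respectively.

Schubert and Steffen introduced the two spectra and proved the following theorem. It consists of Theorems 6.4 and 6.5 of \cite{SS};
we use the numbering of the arXiv version.

\begin{theorem}[\cite{SS}] \label{main}
Let $G$ be a cubic graph with a component different from $K_2^3$. \\
1) If $G$ has a 1-factor, then $\{3,4\} \subseteq {\cal S}(G) \cap \overline{{\cal S}}(G)$. \\
2) Each of the conditions $3 \in {\cal S}(G)$, $3 \in \overline{{\cal S}}(G)$ and $4 \in \overline{{\cal S}}(G)$ holds
if and only if $G$ has a 1-factor.
\end{theorem}

The hypothesis in \cite{SS} reads $G \not= K_2^3$, which is the same for connected graphs. For disconnected graphs the form
above is necessary, see Section \ref{remarks}.

The difficulty lies in the value 4. The proof in \cite{SS} treats bipartite graphs, other 3-edge-colorable graphs and
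the remaining graphs separately, and it splits the last case again according to parallel edges and bridges.
It uses 2-factors with fewest odd circuits, a 3-edge-coloring of an auxiliary graph, a doubling construction,
1-factors through a prescribed edge, and gap theorems for signed and unsigned flow numbers.
We know of no proof by another method.

The closest other work is by M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS}, see also the survey \cite{KLR}.
Call $(G,\sigma)$ {\em antibalanced} if there is a function $s : V(G) \rightarrow \{\pm 1\}$ such that an edge $uv$
is positive precisely when $s(u) \not= s(v)$. They showed that a signed cubic graph has an integer nowhere-zero 3-flow if and only if
it is antibalanced and has a 1-factor, and they also characterized the signed cubic graphs with an integer nowhere-zero 4-flow.
The two flow numbers of signed cubic graphs are compared further in \cite{KM}. These results concern a given signature.
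For Theorem \ref{main} one still has to find, on every graph in question, a signature whose flow numbers are exactly 4.

Section \ref{cubic} does this by one construction for all graphs, and it contains the complete proof of Theorem \ref{main}.
Several ingredients are known. Lemma \ref{obstruction} follows from \cite[Theorem 4.1]{SS} together with \cite{MS}, and we prove it directly.
The 3-flow, and the observation that the edges of weight 2 in an integer 4-flow form a 1-factor, are from \cite{SS}.
Shifting flow values by 4 along a path is a familiar device, see e.g.\ \cite{RSS}. For bipartite graphs, \cite[Theorem 6.1]{SS}
changes the signs of the two end edges of a path of length three, starting from the all-positive signature.
What is new here is to start from the all-negative signature and to take these two edges from a suitable 1-factor.
Then bipartiteness, colorability, bridges and parallel edges play no role.

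Section \ref{regular} is not needed for Theorem \ref{main}. It carries the argument over to $(2t+1)$-regular graphs.

\section{The flow spectrum of cubic graphs} \label{cubic}

This section proves Theorem \ref{main}. The first lemma gives the lower bounds.

\begin{lemma} \label{obstruction}
If a signed cubic graph $(G,\sigma)$ has a nowhere-zero $r$-flow, then $r \geq 3$. If moreover $r<4$, then $G$ has a 1-factor
and every circuit contains an even number of positive edges.
\end{lemma}
{\bf Proof.} Let $f$ be the flow. By (F1), the values at a vertex $v$ are $s(v)a$, $s(v)b$ and $-s(v)(a+b)$, for some
$s(v) \in \{\pm 1\}$ and $a,b \geq 1$. Hence $r-1 \geq a+b \geq 2$.

If $r<4$, then $a+b<3$, and so $a,b < 2 \leq a+b$. Thus the edges of weight at least 2 form a 1-factor $M$.
The sign of $f(v,e)$ is $-s(v)$ if $e \in M$, and $s(v)$ otherwise. In both cases an edge $uv$ is positive if and only if $s(u) \not= s(v)$,
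and $s$ changes an even number of times along a circuit. \hfill $\square$

\medskip
The second lemma finds the place where the flow will be changed.

\begin{lemma} \label{place}
Let $G$ be a regular graph of degree at least 3 which has a 1-factor and a component with more than two vertices.
Then there are a 1-factor $M$, an edge $uv \not\in M$ and a circuit $C$ which contains $m_u$ but not $m_v$.
\end{lemma}
{\bf Proof.} Every 1-factor of a component extends to $G$, so let $G$ be connected, of order $n>2$.
We first find a 1-factor $M$ and a non-hamiltonian circuit $C$ which contains an edge of $M$.

If $G$ has no hamiltonian circuit, then take any 1-factor $M$, and walk alternately along edges in and outside $M$ until a vertex
is repeated. The circuit $C$ closed in this way has at least two edges, and so it meets $M$.
If $G$ has a hamiltonian circuit $H$, then an edge outside $H$ and a shortest path in $H$ between its ends form a circuit $C$
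of length at most $\frac{n}{2}+1 < n$. Since $n$ is even, $H$ is the union of two 1-factors, and one of them meets $C$.

Let $U$ be the set of ends of the edges of $M \cap E(C)$. Then $\emptyset \not= U \subseteq V(C) \not= V(G)$,
so there is an edge $uv$ with $u \in U$ and $v \not\in U$. Now $C$ contains $m_u$ but not $m_v$.
In particular $m_u \not= m_v$, and hence $uv \not\in M$. \hfill $\square$

\medskip \noindent
{\bf Proof of Theorem \ref{main}.}
1) Choose $M$, $e=uv$ and $C$ by Lemma \ref{place}. Give the value $-2$ to both halves of every edge of $M$, and the value 1 to
all other half-edges. This is an integer nowhere-zero 3-flow for the all-negative signature $\sigma_3$.
By Lemma \ref{obstruction}, $F_c((G,\sigma_3)) = F((G,\sigma_3)) = 3$.

Now change four of the values:
\[ f(u,e) = f(v,e) = -3, \qquad f(u,m_u) = f(v,m_v) = 2. \]
At $u$ and at $v$ the sum is $1-3+2=0$, and the other vertices are not affected. Hence $f$ is an integer nowhere-zero 4-flow for
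the signature $\sigma_4$ defined by (F3). Since $m_u \not= m_v$, each of these two edges has the values $2$ and $-2$ on its halves.
So they are positive, and all other edges are negative. Thus $C$ contains exactly one positive edge, and Lemma \ref{obstruction} gives
\[ 4 \leq F_c((G,\sigma_4)) \leq F((G,\sigma_4)) \leq 4. \]

2) If $G$ has a 1-factor, then the three conditions hold by 1). If 3 lies in one of the spectra, then some signature has a
nowhere-zero $r$-flow with $r<4$, and Lemma \ref{obstruction} gives a 1-factor. If $4 \in \overline{{\cal S}}(G)$, then some signature has an
integer nowhere-zero 4-flow. Its weights at a vertex are $1,1,2$ or $1,2,3$, so the edges of weight 2 form a 1-factor. \hfill $\square$

\section{The two smallest flow numbers of signed $(2t+1)$-regular graphs} \label{regular}

This section extends Lemma \ref{obstruction} and the construction of $\sigma_4$ to all odd degrees.
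Let $t \geq 1$ be an integer and $\epsilon = \frac{1}{2t-1}$.

The first theorem contains the gap theorem \cite[Theorem 4.1]{SS}, which generalizes a result of Steffen \cite{Steffen_2001} on
unsigned graphs. It also contains the fact that $2+\frac{1}{t} \in {\cal S}(G)$ if and only if $G$ has a $t$-factor \cite[Theorem 3.4]{SS}.
The idea of separating the weights at $1+\epsilon$ is taken from \cite{SS}. We replace the estimates used there by one identity, and we need no modular flows.

\begin{theorem} \label{gap}
Let $(G,\sigma)$ be a signed $(2t+1)$-regular graph. If $(G,\sigma)$ is antibalanced and $G$ has a $t$-factor, then
$F_c((G,\sigma)) = 2+\frac{1}{t}$. Otherwise $F_c((G,\sigma)) \geq 2+\frac{2}{2t-1}$.
\end{theorem}
{\bf Proof.} Let $f$ be a nowhere-zero $r$-flow with weights $w$, and let $v$ be a vertex. Let $s(v)$ be the sign of the majority of the
values at $v$. Let $A$ be the set of edges $e \in E(v)$ for which $f(v,e)$ has this sign, and let $B = E(v)-A$.
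By (F1), $A$ and $B$ have the same total weight. Hence $B \not= \emptyset$ and $t+1 \leq t(r-1)$, that is, $r \geq 2+\frac{1}{t}$.

Suppose that $r < 2+2\epsilon$. Since $|A| = 2t+1-|B|$ and $2t\epsilon = 1+\epsilon$, we have
\[ \sum_{e \in A} (w(e)-1) + \sum_{e \in B} (1+2\epsilon-w(e)) = \epsilon - (t-|B|)(2+2\epsilon). \]
The terms of the first sum are non-negative, and those of the second sum are positive. It follows that $|B|=t$,
that $w < 1+\epsilon$ on $A$, and that $w \geq 1+\epsilon$ on $B$. Thus the edges of weight at least $1+\epsilon$ form a $t$-factor $T$.
The sign of $f(v,e)$ is $-s(v)$ if $e \in T$, and $s(v)$ otherwise. So $s$ shows that $(G,\sigma)$ is antibalanced.

Conversely, let $T$ be a $t$-factor and let $s$ show that $(G,\sigma)$ is antibalanced. Put $f(v,e) = -(1+\frac{1}{t})s(v)$ for $e \in T$,
and $f(v,e) = s(v)$ otherwise. This is a nowhere-zero $(2+\frac{1}{t})$-flow on $(G,\sigma)$. \hfill $\square$

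\medskip
We now use a classical theorem of Petersen.

\begin{theorem}[\cite{Petersen}] \label{two_factors}
Every $2t$-regular graph is the edge-disjoint union of $t$ 2-factors.
\end{theorem}

To our knowledge, the assertion on $2+\frac{2}{2t-1}$ in the next theorem is new for $t \geq 2$. The three weights in the proof are those
of Steffen's characterization of the unsigned $(2t+1)$-regular graphs with this circular flow number \cite{Steffen_2015}.

\begin{theorem} \label{general}
If a $(2t+1)$-regular graph $G$ has a 1-factor and a component with more than two vertices, then
$\{2+\frac{1}{t}, 2+\frac{2}{2t-1}\} \subseteq {\cal S}(G)$.
\end{theorem}
{\bf Proof.} Choose $M$, $uv$ and $C$ by Lemma \ref{place}, and split $G-M$ into $t$ 2-factors.
Let $L$ be the union of $\lfloor \frac{t}{2} \rfloor$ of them, chosen so that $uv \in L$ if and only if $t$ is even.
One of $L$ and $L \cup M$ is a $t$-factor. By Theorem \ref{gap}, the all-negative signature has circular flow number $2+\frac{1}{t}$.

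Let $K = L - uv$ if $t$ is even, and $K = L + uv$ if $t$ is odd. In $K$, the vertices $u$ and $v$ have one of the degrees $t-1$ and $t$,
and all other vertices have the other one. Give the value $-(1+2\epsilon)$ to both halves of every edge of $K$, and the value 1 to both halves of
every edge outside $K \cup M$. At a vertex $x$ these values add up to
\[ t - t(1+2\epsilon) = -(1+\epsilon) \quad \mbox{or} \quad (t+1)-(t-1)(1+2\epsilon) = 1+\epsilon, \]
according as $x$ has degree $t$ or $t-1$ in $K$. Put $f(x,m_x) = 1+\epsilon$ in the first case, and $f(x,m_x) = -(1+\epsilon)$ in the second.
We obtain a nowhere-zero $(2+2\epsilon)$-flow for the signature $\sigma$ whose positive edges are precisely $m_u$ and $m_v$.
The circuit $C$ contains exactly one of them, so $(G,\sigma)$ is not antibalanced. By Theorem \ref{gap},
$F_c((G,\sigma)) = 2+\frac{2}{2t-1}$. \hfill $\square$

\section{Concluding remarks} \label{remarks}

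The hypothesis of Theorem \ref{main} cannot be weakened. Consider a nowhere-zero flow on a signed $K_2^3$. Adding and subtracting
the two equations (F1) shows that, at each vertex, the values on the positive edges and those on the negative edges sum to zero separately.
So neither class is a single edge, and all three edges have the same sign. Hence both spectra equal $\{3\}$ if every component of $G$ is $K_2^3$.

The longer constructions of \cite{SS} give additional information which is not part of Theorem \ref{main}. For non-bipartite graphs they
provide a signature with flow number 4 whose number of negative edges is the oddness of the graph. We do not reprove this.
The signature $\sigma_4$ has instead exactly two positive edges.

A 1-factor is not necessary for $4 \in {\cal S}(G)$, as a cubic example in \cite{SS} shows. This leaves the following question.

\begin{problem}
Which $(2t+1)$-regular graphs without a 1-factor have $2+\frac{2}{2t-1}$ in their flow spectrum?
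\end{problem}

\end{document}
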